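# Fractional interacting particle systems: efficient drift estimation from discrete observations for every Hurst index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a multidimensional drift parameter in a system of $N$ mean-field particles with additive fractional Brownian noise. The Hurst index $H\in(0,1)$ and the volatility are known, and the particles are observed at $n+1$ equidistant times in a fixed interval. We construct a computable estimator that is asymptotically normal and efficient whenever $N,n\to\infty$, at any relative speed. In space dimension at most three, its normalized error is within Wasserstein distance $c(N^{-1/2}+n^{-r})$ of the optimal Gaussian law, for every $r<\min(H,1/2)$. We also prove local asymptotic normality, with the same Fisher information for discrete and continuous observations. The main tool is a Malliavin calculus estimate showing that, on the scale $N^{-1/2}$, discretization affects only the mean of the score.

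## 1. Introduction

Interacting particle systems describe large populations in which each individual reacts to the distribution of the others. They originate in kinetic theory and are now used in biology, finance and the study of opinion formation. When the perturbations acting on the individuals have memory, fractional Brownian motion (fBm) is a natural driving noise. The system is then neither a Markov process nor a semimartingale, and much of the usual statistical theory is unavailable.

We consider the system

$$
dX^i_t=b_\theta(X^i_t,\mu^N_t)\,dt+\sigma\,dB^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},\qquad i=1,\dots,N,\quad t\in[0,T].\tag{1.1}
$$

Here the $B^i$ are independent $d$-dimensional fBms with Hurst index $H\in(0,1)$. The initial positions are i.i.d. with law $\mu_0$ and independent of the noise. The constants $H$ and $\sigma>0$ are known, and the true parameter $\theta^0$ is an interior point of a compact convex set $\Theta\subset\mathbb R^p$. The horizon $T$ is fixed, and the observations are

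$$
X^i_{t_k},\qquad i=1,\dots,N,\quad k=0,\dots,n,\qquad t_k=k\Delta,\quad \Delta=T/n.\tag{1.2}
$$

As $N\to\infty$, each particle approaches the solution of the McKean–Vlasov equation

$$
d\bar X_t=b_{\theta^0}(\bar X_t,\bar\mu_t)\,dt+\sigma\,dB_t,\qquad \bar\mu_t=\mathcal L(\bar X_t),\quad \bar\mu_0=\mu_0.\tag{1.3}
$$

For Brownian noise, likelihood inference in this regime goes back to Kasonga [16]. Della Maestra and Hoffmann [10] proved local asymptotic normality (LAN) for continuous observations. For discrete observations, asymptotic normality of a contrast estimator is proved in [1] when $N\Delta\to0$, and LAN for McKean–Vlasov diffusions is studied in [13].

For a single fractional equation observed over a long time, we refer to [17, 27] for maximum likelihood, to [14, 21] for least squares and to [19] for LAN. Marie [20] treats $N$ copies of a fractional equation on a fixed interval.

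Two papers are closest to ours. Amorino, Nourdin and Shevchenko [2] study (1.1) with $d=1$, $H\ge1/2$, continuous observations and a drift that is linear in $\theta$. For $H>1/2$ they prove a central limit theorem for an unobservable least squares quantity, with Wasserstein rate $N^{-1/8}$ for its numerator. They deduce asymptotic normality for two computable estimators. The first needs additional trajectories with perturbed initial conditions. The second needs $p=1$, $\partial_xb\le0$, a lower bound on $|b|$ and a short horizon. Efficiency and LAN are left open there.

Amorino, Puel and Shevchenko [3] treat the observations (1.2) with $p=d=1$, a drift that may be nonlinear in $\theta$, and $H>1/4$. Their central limit theorems tie $n$ to $N$. The basic conditions are $n^{3-4H}\log^2n=o(N)$ together with $N\Delta\to0$, $N\Delta^{1+2H}\to0$ or $N\Delta^{1+4H}\to0$, depending on $H$ and on the smoothness of the drift. They also estimate $H$ and $\sigma$, which we do not do.

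Our main result, Theorem 3.4, provides an estimator computed from (1.2) that satisfies, for $d\le3$,

$$
W_1\Big(\sqrt N(\hat\theta_{N,n}-\theta^0),\ \mathcal N(0,\sigma^2\mathcal I^{-1})\Big)\le c\,\big(N^{-1/2}+\Delta^r\big),\qquad 0<r<H\wedge\tfrac12 .
$$

In higher dimension only the term $N^{-1/2}$ changes. This improves on the central limit theorems of [2, 3] in four ways.

1. It holds for every $H\in(0,1)$, including $H\le1/4$, and for all $p$, $d$ and $T$, with no sign condition on the drift.
2. No relation between $N$ and $n$ is required.
3. The limiting covariance is the smallest possible for regular estimators, even those that use the whole trajectories (Theorem 3.6). This identifies and attains the efficiency bound asked for in [2].
4. The rate in $N$ has the Berry–Esseen order $N^{-1/2}$, and it concerns the estimator itself.

We start from the likelihood of the Euler scheme, keeping the full covariance matrix of the fractional increments. Its score is biased. We show that, once centered, it differs from the continuous-time score by $O(\Delta^rN^{-1/2})$. An integration by parts then shows that the bias has derivative $O(\Delta^r)$ in the parameter, so a fixed-point iteration removes it.

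Centering an approximate score is an idea of Bibby and Sørensen [4], and removing a bias by simulation and iteration goes back to [12, 18]. Our contribution is the set of estimates, uniform in $N$ and $n$, that make these ideas work for (1.1).

Section 2 introduces the estimators, the assumptions and the propagation of chaos that we need. Section 3 states the main results and Section 4 discusses what remains open. Section 5 collects the tools. The main results are proved in Section 6 and the auxiliary ones in Section 7.

### Notation

Constants $c$ may depend on the model, on $\theta^0$, on $r$ and on the order $q\ge2$ of the moment considered. They never depend on $N\ge2$ or on $n$. We write $|\cdot|$ for Euclidean and operator norms, $|\cdot|_{HS}$ for the Hilbert–Schmidt norm and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Other Hilbert norms are denoted by $\|\cdot\|$. The norm $\|\cdot\|_{C^\gamma}$ is the supremum norm plus the $\gamma$-Hölder constant on $[0,T]$, and $W_1,W_2$ are the Wasserstein distances.

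The symbol $\partial_l$ denotes the derivative in the $l$-th coordinate of the parameter. Under $\mathbb P$ the parameter is $\theta^0$. Under $\mathbb P_{\vartheta,x}$ it is $\vartheta$, and the system starts from $x\in(\mathbb R^d)^N$.

We fix $r\in(0,H\wedge\frac12)$. Since increasing $r$ strengthens our bounds, we take $r>H-\frac12$. We set

$$
\gamma=r+(H-\tfrac12)_+<H,\qquad 
\rho_N=\begin{cases}N^{-1/2},&d\le3,\\ N^{-1/2}\log(1+N),&d=4,\\ N^{-2/d},&d\ge5.\end{cases}
$$

## 2. Estimators and assumptions

Let $\Gamma=(\Gamma_{kj})_{0\le k,j<n}$ be the covariance matrix of the increments of a scalar fBm on the grid. For $f:\mathbb R^d\times\mathcal P_2(\mathbb R^d)\to\mathbb R^d$, write $f^i_t=f(X^i_t,\mu^N_t)$. Define

$$
Y_n(f)=\frac\Delta N\sum_{i,k,j}(\Gamma^{-1})_{kj}\,f^i_{t_k}\cdot(X^i_{t_{j+1}}-X^i_{t_j}),\qquad 
Q_n(f,g)=\frac{\Delta^2}N\sum_{i,k,j}(\Gamma^{-1})_{kj}\,f^i_{t_k}\cdot g^i_{t_j}.
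$$

Up to the factor $N\sigma^{-2}$ and a term free of $\vartheta$, the log-likelihood of the Euler scheme is

$$
\ell_n(\vartheta)=Y_n(b_\vartheta)-\tfrac12Q_n(b_\vartheta,b_\vartheta).
$$

Our preliminary estimator $\tilde\theta_{N,n}$ is any measurable maximizer of $\ell_n$ over $\Theta$. If the drift is linear in the parameter, it is a generalized least squares estimator.

The bias of the Euler score is

$$
\beta(\vartheta,x)=\mathbb E_{\vartheta,x}[\nabla\ell_n(\vartheta)].
$$

Since $X_0$ is observed, evaluating $\beta(\vartheta,X_0)$ requires no knowledge of $\theta^0$ or $\mu_0$.

Let $\hat{\mathcal I}=-\nabla^2\ell_n(\tilde\theta_{N,n})$, with $\hat{\mathcal I}^{-1}:=0$ if this matrix is singular, and let $\Pi$ be the projection onto $\Theta$. Starting from $\vartheta_0=\tilde\theta_{N,n}$, set

$$
\vartheta_{k+1}=\Pi\Big(\vartheta_k+\hat{\mathcal I}^{-1}\big(\nabla\ell_n(\vartheta_k)-\beta_k\big)\Big),\qquad \hat\theta_{N,n}=\vartheta_K,\quad K=\lceil\log_2N\rceil.\tag{2.1}
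$$

We allow two choices of $\beta_k$.

* **Exact version.** Take $\beta_k=\beta(\vartheta_k,X_0)$.
* **Simulated version.** Using fresh noise, simulate $N\wedge n$ independent copies of the system with parameter $\vartheta_k$, started at the observed $X_0$. Use the Euler scheme with step $\Delta/M$, where $M=\lceil(Nn^3)^{1/r}\rceil$. Let $\beta_k$ be the average of $\nabla\ell_n(\vartheta_k)$ over these simulated data sets.

The simulated correction takes a number of operations polynomial in $N$ and $n$. We have not tried to optimize $M$.

Let $\mathcal C$ be the space of functions $f$ that are differentiable in $x$ and Lions differentiable in $\mu$, and for which $\partial_xf(x,\mu)$ and $\partial_\mu f(x,\mu)(v)$ are bounded and Lipschitz in all their arguments. Measures are compared in $W_2$. The norm $\|f\|_{\mathcal C}$ is the sum of $|f(0,\delta_0)|$, the two bounds and the two Lipschitz constants. The following assumptions are in force throughout.

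**Assumption 1** (Regularity). The map $\vartheta\mapsto b_\vartheta$ is of class $C^3$ from a neighborhood of $\Theta$ into $\mathcal C$.

**Assumption 2** (Moments). The law $\mu_0$ has moments of all orders.

Under these conditions (1.1) and (1.3) are well posed; see [9].

**Assumption 3** (Identifiability). For all $\vartheta\in\Theta\setminus\{\theta^0\}$,

$$
\int_0^T\mathbb E\,|(b_\vartheta-b_{\theta^0})(\bar X_t,\bar\mu_t)|^2dt>0 .
$$

Moreover, the matrix $\Psi=\big(\int_0^T\mathbb E[(\partial_lb_{\theta^0}\cdot\partial_mb_{\theta^0})(\bar X_t,\bar\mu_t)]\,dt\big)_{l,m}$ is invertible.

For $b_\theta=\sum_m\theta_mb_m$, Assumption 1 says that $b_m\in\mathcal C$. This is the differentiability assumption of [2], with the Lipschitz continuity of $\partial_\mu b_m$ required in $v$ as well. It covers the three models simulated there. Assumption 3 then reduces to the invertibility of $\Psi$, which is also used in [2].

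We now define the information matrix. Let $\mathcal H$ be the completion of the step functions on $[0,T]$ for the inner product

$$
\langle 1_{[0,s]},1_{[0,t]}\rangle=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big).
$$

For an integrable function $w$ on $[0,T]$, put

$$
\|w\|_*=\sup\Big\{\int_0^Tw\varphi\,dt:\ \varphi\text{ a step function},\ \|\varphi\|_{\mathcal H}\le1\Big\}.
$$

When this is finite, there is a unique $w^\sharp\in\mathcal H$ with $\langle w^\sharp,\varphi\rangle=\int w\varphi$ for all step functions $\varphi$. We set $\langle w,w'\rangle_*=\langle w^\sharp,w'^\sharp\rangle$, and treat vector-valued functions coordinatewise. Lemma 5.1 shows that $\|w\|_*<\infty$ for $w\in C^\gamma$.

With $\bar f_t=f(\bar X_t,\bar\mu_t)$, let

$$
Q(f,g)=\frac1N\sum_{i=1}^N\langle f^i,g^i\rangle_*,\qquad \bar Q(f,g)=\mathbb E\langle\bar f,\bar g\rangle_*,\qquad \mathcal I_{lm}=\bar Q(\partial_lb_{\theta^0},\partial_mb_{\theta^0}).
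$$

Since $\|w\|_*=0$ forces $w=0$ almost everywhere, Assumption 3 makes $\mathcal I$ positive definite.

### 2.1 Propagation of chaos

Let $\bar X^i$ solve (1.3) with noise $B^i$ and initial value $X^i_0$, and write $\bar f^i_t=f(\bar X^i_t,\bar\mu_t)$.

**Proposition 2.1.** *For $f,g$ in the unit ball of $\mathcal C$ and $q\ge2$,*

$$
\sup_{t\le T}\|f^i_t-\bar f^i_t\|_q\le c\rho_N,\qquad \|Q(f,g)-\bar Q(f,g)\|_q\le c\rho_N .
$$

Bounds of the first kind, which use smoothness in the measure, are known; see for example [8]. The second bound loses nothing in the rate, although for $H>1/2$ the norm $\|\cdot\|_*$ involves a fractional derivative in time.

## 3. Main results

### 3.1 Asymptotic properties of the score

Let $\delta$ be the divergence operator of $B=(B^1,\dots,B^N)$, whose Hilbert space is $\mathfrak H=\mathcal H^{Nd}$. Define

$$
u(f)=\big((f^i)^\sharp\big)_{i\le N}\in\mathfrak H,\qquad Z_N=\frac1{\sqrt N}\Big(\delta\big(u(\partial_lb_{\theta^0})\big)\Big)_{l\le p}.
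$$

The vector $\sigma^{-1}Z_N$ is the normalized score for continuous observations. The least squares numerator of [2] has the same form, without the map $\sharp$.

**Theorem 3.1.** *For every $H\in(0,1)$, we have $W_1\big(Z_N,\mathcal N(0,\mathcal I)\big)\le c\rho_N$.*

To compare this with the Euler score, set

$$
G^\vartheta_n(f)=Y_n(f)-Q_n(f,b_\vartheta),
$$

so that $\partial_l\ell_n(\vartheta)=G^\vartheta_n(\partial_lb_\vartheta)$. We work with initial configurations in

$$
\mathcal X_N=\Big\{x:\ \frac1N\sum_i|x^i|^4\le1+\int|y|^4\mu_0(dy)\Big\}.
$$

By Chebyshev's inequality, $\mathbb P(X_0\notin\mathcal X_N)\le c/N$.

**Proposition 3.2.** *Uniformly in $\vartheta\in\Theta$, $x\in\mathcal X_N$ and $\|f\|_{\mathcal C}\le1$, we have $|\mathbb E_{\vartheta,x}G_n^\vartheta(f)|\le c\Delta^r$. Moreover, under $\mathbb P_{\vartheta,x}$,*

$$
\Big\|G^\vartheta_n(f)-\mathbb E_{\vartheta,x}G^\vartheta_n(f)-\frac\sigma N\,\delta(u(f))\Big\|_q\le c\,\frac{\Delta^r}{\sqrt N}.
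$$

The product of $\Delta^r$ and $N^{-1/2}$ in this bound is what frees $n$ from $N$. It also yields the following estimate, which makes (2.1) a contraction on any horizon.

**Proposition 3.3.** *For $x\in\mathcal X_N$, the function $\beta(\cdot,x)$ is of class $C^1$, and $|\beta(\vartheta,x)|+|\nabla_\vartheta\beta(\vartheta,x)|\le c\Delta^r$ on $\Theta$.*

### 3.2 The computable estimators

**Theorem 3.4.** *Let $H\in(0,1)$ and grant Assumptions 1–3. Let $\hat\theta_{N,n}$ be either version of (2.1). There exist $c$ and $n_0$ such that, for all $N\ge2$ and $n\ge n_0$,*

$$
\mathbb E\Big|\sqrt N(\hat\theta_{N,n}-\theta^0)-\sigma\mathcal I^{-1}Z_N\Big|\le c(\rho_N+\Delta^r)\tag{3.1}
$$

*and*

$$
W_1\Big(\sqrt N(\hat\theta_{N,n}-\theta^0),\ \mathcal N(0,\sigma^2\mathcal I^{-1})\Big)\le c(\rho_N+\Delta^r).\tag{3.2}
$$

*In particular, $\sqrt N(\hat\theta_{N,n}-\theta^0)\xrightarrow{\mathcal L}\mathcal N(0,\sigma^2\mathcal I^{-1})$ whenever $N,n\to\infty$.*

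The theorem also shows that $\hat\theta_{N,n}$ is $\sqrt N$-consistent on any fixed grid with $n\ge n_0$. On fine grids the correction can be omitted.

**Corollary 3.5.** *The bounds (3.1) and (3.2) hold for $\tilde\theta_{N,n}$, with right-hand side $c(\rho_N+\sqrt N\Delta^r)$.*

In the setting of [2] the whole trajectories are available, so one may take $n\ge N^{1/r}$. The generalized least squares estimator then satisfies (3.2) with the bound $cN^{-1/2}$, for every $H\in(0,1)$ and without any simulation.

### 3.3 Efficiency

**Theorem 3.6.** *Let $n=n_N\to\infty$ at any speed. Let $P^N_\vartheta$ denote the law of either the observations (1.2) or the whole trajectories. Put*

$$
S_N=\sigma^{-2}\sqrt N\big(\nabla\ell_n(\theta^0)-\beta(\theta^0,X_0)\big).
$$

*Then $S_N\xrightarrow{\mathcal L}\mathcal N(0,\sigma^{-2}\mathcal I)$ and, for every $z\in\mathbb R^p$,*

$$
\log\frac{dP^N_{\theta^0+z/\sqrt N}}{dP^N_{\theta^0}}=z\cdot S_N-\frac{z^\top\mathcal Iz}{2\sigma^2}+o_{\mathbb P}(1).
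$$

*In both experiments $\hat\theta_{N,n}$ is regular at $\theta^0$, and the limit law of any regular estimator is the convolution of $\mathcal N(0,\sigma^2\mathcal I^{-1})$ with a probability measure.*

**Remark 3.7.** The gain over least squares is already strict for $d=1$ and $b_\theta\equiv\theta$. The least squares estimator is then $(NT)^{-1}\sum_i(X^i_T-X^i_0)$, with asymptotic variance $\sigma^2T^{2H-2}$. Ours has asymptotic variance $\sigma^2/\|1\|_*^2$, and

$$
T=\langle1^\sharp,1_{[0,T]}\rangle\le\|1\|_*T^H .
$$

Equality would force $t\mapsto\langle1_{[0,t]},1_{[0,T]}\rangle$ to be linear, which happens only for $H=1/2$.

## 4. Conclusion and future perspectives

When the law of the noise is known, the drift parameter of (1.1) can be estimated as accurately from any grid with vanishing mesh as from the whole trajectories, to first order. This holds for every Hurst index.

Several questions remain. We have not shown that the same is true when $H$ and $\sigma$ are estimated from the grid, as they are in [3]. We do not claim that the exponent $r$ is sharp, and the condition $N\Delta^{2r}\to0$ for the uncorrected estimator can probably be weakened. The numerical performance of (2.1) has not been tested. Finally, our proofs use the additive structure of the noise throughout.

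## 5. Preliminaries

### 5.1 Malliavin calculus for fractional Brownian motion

Put $a=\frac12-H$ and $[w]_\alpha^2=\int_{\mathbb R}|\hat w(\xi)|^2|\xi|^{2\alpha}d\xi$. Functions on $[0,T]$ are extended by zero unless stated otherwise. The spectral representation of fBm [24] gives

$$
\|\varphi\|_{\mathcal H}^2=c_H[\varphi]_a^2.\tag{5.1}
$$

Since $|a|<1/2$, this identifies $\mathcal H$ with a space of tempered distributions supported in $[0,T]$.

For $h\in\mathcal H$, let $Jh(t)=\langle h,1_{[0,t]}\rangle$. Then

$$
|Jh(t)-Jh(s)|\le\|h\|\,|t-s|^H,\qquad Jw^\sharp(t)=\int_0^tw(s)\,ds.\tag{5.2}
$$

The map $J$ acts coordinatewise on $\mathfrak H$.

Let $D$ be the Malliavin derivative with respect to $B$, with $X_0$ held fixed. We write $D_hF=\langle DF,h\rangle$; this is the derivative of $F$ when $B$ is shifted in the direction $Jh$. We use the following facts from [23, Chapter 1]:

$$
\mathbb E[F\delta(v)]=\mathbb E\langle DF,v\rangle,\qquad FB(h)=\delta(Fh)+D_hF,\tag{5.3}
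$$

$$
\|\delta(v)\|_q\le c\big(\|v\|_{L^q(\Omega;\mathfrak H)}+\|Dv\|_{L^q(\Omega;\mathfrak H\otimes\mathfrak H)}\big),\qquad 
\|F-\mathbb EF\|_q\le c\|DF\|_{L^q(\Omega;\mathfrak H)}.\tag{5.4}
$$

Here $F\in\mathbb D^{1,q}$, $v\in\mathbb D^{1,q}(\mathfrak H)$, $h$ is deterministic, and the constants depend only on $q$. Also, if $|F(B+Jh)-F(B)|\le L\|h\|$ for all paths and all $h$, then $F\in\mathbb D^{1,q}$ and $\|DF\|\le L$; see [5, Section 5.11].

There is a unitary map $K_H^*:\mathcal H\to L^2[0,T]$ and a Brownian motion $\mathsf W$, generating the same filtration as $B$, such that $B(h)=\int K_H^*h\,d\mathsf W$; see [23, Chapter 5]. It sends the closed span $\mathcal H_t$ of $\{1_{[0,s]}:s\le t\}$ onto $L^2[0,t]$, and it transfers $D$ and $\delta$ to the corresponding operators for $\mathsf W$.

The projection of $w^\sharp$ onto $\mathcal H_t$ depends only on $w|_{[0,t]}$. Hence $K^*_Hu(f)$ has a progressively measurable version, and its divergence is an Itô integral:

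$$
\delta(u(f))=\int_0^TK_H^*u(f)\cdot d\mathsf W,\qquad 
\mathbb E_{\vartheta,x}\big[\delta(u(f))\,\delta(u(g))\big]=N\,\mathbb E_{\vartheta,x}Q(f,g).\tag{5.5}
$$

The required integrability follows from Lemma 5.2 below.

### 5.2 Functions of empirical measures

For $f\in\mathcal C$ and $y\in(\mathbb R^d)^N$ with empirical measure $\mu_y$, let $\mathbf f(y)=(f(y^i,\mu_y))_{i\le N}$. By [7, Proposition 5.35], the blocks of the Jacobian of $\mathbf f$ are

$$
\nabla_j\mathbf f^i(y)=1_{\{i=j\}}\partial_xf(y^i,\mu_y)+\frac1N\partial_\mu f(y^i,\mu_y)(y^j).
$$

Put $\kappa_{ij}=1_{\{i=j\}}+1/N$. For $\|f\|_{\mathcal C}\le1$ it follows that

$$
|\nabla_j\mathbf f^i|\le c\kappa_{ij},\qquad 
|\nabla_j\mathbf f^i(y)-\nabla_j\mathbf f^i(z)|\le c\kappa_{ij}\Big(|y^i-z^i|+|y^j-z^j|+\frac{|y-z|}{\sqrt N}\Big).\tag{5.6}
$$

The rows and columns of $(\kappa_{ij})$ sum to $2$, so

$$
|\nabla\mathbf f|\le c,\qquad|\nabla\mathbf f(y)-\nabla\mathbf f(z)|_{HS}\le c|y-z|.\tag{5.7}
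$$

Under $\mathbb P_{\vartheta,x}$ the system reads $X_t=x+\int_0^t\mathbf b_\vartheta(X_s)ds+\sigma B_t$. By Grönwall's lemma, shifting $B$ by $Jh$ moves $X$ by at most $c\|h\|$ in supremum norm.

Let $A_t=\nabla\mathbf b_\vartheta(X_t)$, and let $\Phi$ solve $\partial_t\Phi(t,s)=A_t\Phi(t,s)$ with $\Phi(s,s)=\mathrm{Id}$. Then $|\Phi|\le c$, and

$$
D_hX_t=\sigma Jh(t)+\int_0^tA_sD_hX_s\,ds=\sigma Jh(t)+\sigma\int_0^t\Phi(t,s)A_sJh(s)\,ds.\tag{5.8}
$$

### 5.3 Technical results

Let $e_k=1_{[t_k,t_{k+1})}$, and let $P_n$ be the orthogonal projection of $\mathcal H$ onto the span of $e_0,\dots,e_{n-1}$. The dual basis of this span is $e_k^*=\sum_j(\Gamma^{-1})_{kj}e_j$. Thus

$$
\langle e_k^*,e_j\rangle=1_{\{k=j\}},\qquad\langle e_k^*,e_j^*\rangle=(\Gamma^{-1})_{kj},\qquad P_nw^\sharp=\sum_k\Big(\int we_k\Big)e_k^* .
$$

Write $\lambda_k=Je_k^*$ and $\pi_nw=\sum_kw(t_k)e_k$.

**Lemma 5.1.** *Let $w,w'\in C^\gamma$ take values in a separable Hilbert space. The following hold, with constants independent of that space.*

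1. *$\|w\|_*\le c\|w\|_{C^\gamma}$ and $\|w^\sharp-P_n(\pi_nw)^\sharp\|\le c\Delta^r\|w\|_{C^\gamma}$.*
2. *$|\langle w,w'\rangle_*|\le c\|w\|_{C^\gamma}\|w'\|_{L^2[0,T]}$.*
3. *$\|e_k^*\|\le c\Delta^{-H}$, $\lambda_k(t_k)=0$ and $\int_0^{t_k}|\lambda_k(s)|\,ds\le c\Delta^{1/2}$.*

The discrete counterpart of $u(f)$ is

$$
u_n(f)=\big(P_n(\pi_nf^i)^\sharp\big)_{i\le N}=\Delta\sum_k\mathbf f(X_{t_k})\,e_k^* .
$$

With this notation, $NQ_n(f,g)=\langle u_n(f),u_n(g)\rangle$ and $NQ(f,g)=\langle u(f),u(g)\rangle$.

We control the particles by the weights

$$
\chi_i=1+|X_0^i|+\|B^i\|_{C^\gamma},\qquad\Xi_i=\chi_i+\Big(\frac1N\sum_j\chi_j^2\Big)^{1/2},\qquad\Xi=\Big(\frac1N\sum_j\chi_j^4\Big)^{1/4}.
$$

For $h\in\mathfrak H$, put $|h|_i=\|h^i\|+N^{-1/2}\|h\|$. Then

$$
\frac1N\sum_j\Xi_j^2\le4\Xi_i^2,\qquad\sum_j\Xi_j^4\le16N\Xi^4,\qquad\sum_j|h|_j^2\le4\|h\|^2.\tag{5.9}
$$

Every moment of $\Xi$ is bounded uniformly in $N$, both under $\mathbb P$ and under $\mathbb P_{\vartheta,x}$ with $x\in\mathcal X_N$.

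**Lemma 5.2.** *Let $\vartheta\in\Theta$, $x\in(\mathbb R^d)^N$ and $\|f\|_{\mathcal C}\le1$. Under $\mathbb P_{\vartheta,x}$ we have $\|X^i\|_{C^\gamma}+\|f^i\|_{C^\gamma}\le c\,\Xi_i$. Let $v$ be any of*

$$
u(f),\qquad u_n(f),\qquad\Delta^{-r}\big(u(f)-u_n(f)\big).
$$

*Then $v\in\mathbb D^{1,q}(\mathfrak H)$ for all $q$. Almost surely, for all $h\in\mathfrak H$,*

$$
\|v^i\|\le c\,\Xi_i,\qquad\|D_hv^i\|\le c\,\Xi_i|h|_i,\qquad\|Dv\|_{\mathfrak H\otimes\mathfrak H}\le c\sqrt N\,\Xi .
$$

By (5.4) and (5.9), for these $v$ and for $f,g$ in the unit ball of $\mathcal C$,

$$
\|\delta(v)\|_q\le c\sqrt N,\qquad|Q_n(f,g)-Q(f,g)|\le c\Delta^r\Xi^2.\tag{5.10}
$$

The first bound holds under $\mathbb P_{\vartheta,x}$ for $x\in\mathcal X_N$. Conditioning on $X_0$ shows that it also holds under $\mathbb P$.

## 6. Proofs of the main results

### 6.1 About the propagation of chaos

#### Proof of Proposition 2.1

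*Step 1: independent particles.* Let $\bar\mu^N_t$ be the empirical measure of the $\bar X^j_t$. Fix $y$, and let $F(\mu)$ be a coordinate of $f(y,\mu)$.

The variable $F(\bar\mu^N_t)$ is $c/N$-Lipschitz in each sample point, so the increments of its Doob martingale have $L^q$ norm at most $c/N$. Burkholder's inequality gives

$$
\|F(\bar\mu^N_t)-\mathbb EF(\bar\mu^N_t)\|_q\le cN^{-1/2}.
$$

Next we bound the bias. The field $\partial_\mu F(\mu)(\cdot)$ is the locally uniform limit, as $\epsilon\to0$, of the gradients of $v\mapsto\epsilon^{-1}F((1-\epsilon)\mu+\epsilon\delta_v)$. It is therefore the gradient of a function $\phi$. Let $(V,V')$ be an optimal coupling of $\mu$ and $\mu'$. Since $\partial_\mu F$ is Lipschitz, Taylor's formula along the segment from $V$ to $V'$ gives

$$
F(\mu')-F(\mu)=\mathbb E[\nabla\phi(V)\cdot(V'-V)]+O\big(W_2^2(\mu,\mu')\big)=\int\phi\,d(\mu'-\mu)+O\big(W_2^2(\mu,\mu')\big).
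$$

Take $\mu=\bar\mu_t$ and $\mu'=\bar\mu^N_t$. The integral then has mean zero. Moreover, $\mathbb EW_2^2(\bar\mu^N_t,\bar\mu_t)\le c\rho_N$ by [11, Theorem 1], because all moments of $\bar\mu_t$ are bounded on $[0,T]$. Hence

$$
\sup_{y,t}\|f(y,\bar\mu^N_t)-f(y,\bar\mu_t)\|_q\le c\rho_N .
$$

Replacing $\bar X^i_t$ by an independent copy inside $\bar\mu^N_t$ changes $f(\bar X^i_t,\bar\mu^N_t)$ by at most $c/N$ in $L^q$. Conditioning on $\bar X^i_t$ then gives $\|f(\bar X^i_t,\bar\mu^N_t)-\bar f^i_t\|_q\le c\rho_N$.

*Step 2: coupling.* We follow [26]. Let $\psi(t)=\|X^i_t-\bar X^i_t\|_q$, which does not depend on $i$. Since $\|W_2(\mu^N_t,\bar\mu^N_t)\|_q\le\psi(t)$, Step 1 yields

$$
\|f^i_t-\bar f^i_t\|_q\le c(\psi(t)+\rho_N).
$$

Applying this to $b_{\theta^0}$ and using Grönwall's lemma, we get $\psi\le c\rho_N$. The first claim follows.

*Step 3: the form $Q$.* Equation (1.3) gives $\|\bar X^i\|_{C^\gamma}\le c\chi_i$ and $W_2(\bar\mu_t,\bar\mu_s)\le c|t-s|^\gamma$. Thus $\|\bar f^i\|_{C^\gamma}\le c\chi_i$. By Lemmas 5.1(2) and 5.2,

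$$
|\langle f^i,g^i\rangle_*-\langle\bar f^i,\bar g^i\rangle_*|\le c\,\Xi_i\big(\|f^i-\bar f^i\|_{L^2[0,T]}+\|g^i-\bar g^i\|_{L^2[0,T]}\big).
$$

The right side has $L^q$ norm at most $c\rho_N$, by the first claim with $2q$ in place of $q$. Finally, the variables $\langle\bar f^i,\bar g^i\rangle_*$ are i.i.d. with moments of all orders. Their average is therefore within $cN^{-1/2}$ of $\bar Q(f,g)$ in $L^q$. ∎

### 6.2 About the score

#### Proof of Theorem 3.1

We use the Malliavin–Stein method [22], applied to the divergence of an adapted process as in [15].

Let $u_l=u(\partial_lb_{\theta^0})$ and $v_l=K_H^*u_l$. By Lemma 5.2 and [23, Lemma 1.3.4], the Itô integral $\delta(u_l)$ belongs to $\mathbb D^{1,2}$. Its derivative with respect to $\mathsf W$ at time $s$ is $v_l(s)+\int_s^TD^{\mathsf W}_sv_l(t)\cdot d\mathsf W_t$.

Take the scalar product with $v_m(s)$, which is measurable at time $s$, and integrate in $s$. The stochastic Fubini theorem [29] applies because

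$$
\int_0^T|v_m(s)|\Big(\int_s^T|D_s^{\mathsf W}v_l(t)|_{HS}^2\,dt\Big)^{1/2}ds\le\|u_m\|\,\|Du_l\|<\infty\quad\text{a.s.}
$$

We obtain

$$
\tau_{lm}:=\frac1N\langle D\delta(u_l),u_m\rangle=Q(\partial_lb_{\theta^0},\partial_mb_{\theta^0})+\frac1N\int_0^TK_H^*(D_{u_m}u_l)\cdot d\mathsf W,
$$

where the integrand is adapted.

By Lemma 5.2 and (5.9), $|u_m|_i\le c\,\Xi_i$. Hence $\|D_{u_m}u_l\|^2\le c\sum_i\Xi_i^4\le cN\Xi^4$. The Itô isometry and Proposition 2.1 now give $\|\tau_{lm}-\mathcal I_{lm}\|_2\le c\rho_N$.

Let $\varphi:\mathbb R^p\to\mathbb R$ be $1$-Lipschitz and let $Z\sim\mathcal N(0,\mathcal I)$. By [22, Proposition 4.3.2], there is a $C^2$ function $\psi$ with $|\nabla^2\psi|\le c$ such that

$$
\sum_{l,m}\mathcal I_{lm}(\nabla^2\psi)_{lm}(y)-y\cdot\nabla\psi(y)=\varphi(y)-\mathbb E\varphi(Z).
$$

The duality in (5.3) gives $\mathbb E[Z_N\cdot\nabla\psi(Z_N)]=\sum_{l,m}\mathbb E[\tau_{lm}(\nabla^2\psi)_{lm}(Z_N)]$. Therefore

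$$
|\mathbb E\varphi(Z_N)-\mathbb E\varphi(Z)|\le c\,\mathbb E|\tau-\mathcal I|\le c\rho_N.\qquad∎
$$

#### Proof of Proposition 3.2

Coordinatewise, $X_{t_{j+1}}-X_{t_j}=\langle u(b_\vartheta),e_j\rangle+\sigma B(e_j)$. Hence

$$
NY_n(f)=\langle u_n(f),u(b_\vartheta)\rangle+\sigma\Delta\sum_k\mathbf f(X_{t_k})\cdot B(e_k^*).
$$

Apply the second identity in (5.3) to each of the $Nd$ coordinates, and use (5.8). With $\mathsf T_k(s)=\operatorname{tr}\big(\nabla\mathbf f(X_{t_k})\Phi(t_k,s)A_s\big)$, this gives

$$
\mathbf f(X_{t_k})\cdot B(e_k^*)=\delta\big(\mathbf f(X_{t_k})e_k^*\big)+\sigma\lambda_k(t_k)\operatorname{tr}\nabla\mathbf f(X_{t_k})+\sigma\int_0^{t_k}\lambda_k(s)\mathsf T_k(s)\,ds .
$$

The middle term vanishes by Lemma 5.1(3). This cancellation comes from the weights $\Gamma^{-1}$ and holds for every $H$. We arrive at

$$
G_n^\vartheta(f)=\frac\sigma N\delta(u_n(f))+R_1(f)+R_2(f),\tag{6.1}
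$$

where

$$
R_1(f)=\frac1N\big\langle u_n(f),u(b_\vartheta)-u_n(b_\vartheta)\big\rangle,\qquad R_2(f)=\frac{\sigma^2\Delta}N\sum_k\int_0^{t_k}\lambda_k(s)\mathsf T_k(s)\,ds .
$$

Since $|\mathsf T_k|\le cN$, Lemmas 5.1(3) and 5.2 give, for any initial configuration,

$$
|R_1(f)|\le c\Delta^r\Xi^2,\qquad|R_2(f)|\le c\Delta^{1/2}.\tag{6.2}
$$

Divergences are centered, so the first claim follows.

We now bound the fluctuations of the remainders. By the product rule, Lemma 5.2 and (5.9),

$$
|D_hR_1(f)|\le\frac{c\Delta^r}N\sum_i\Xi_i^2|h|_i\le\frac{c\Delta^r}{\sqrt N}\,\Xi^2\|h\| .
$$

For $R_2$, shift $B$ by $Jh$ and mark the shifted quantities with a prime. The path $X$ moves by at most $c\|h\|$. By (5.7), the matrices $\nabla\mathbf f(X_{t_k})$ and $A_s$ move by at most $c\|h\|$ in Hilbert–Schmidt norm. So does $\Phi$, because

$$
\Phi'(t,s)-\Phi(t,s)=\int_s^t\Phi'(t,y)(A'_y-A_y)\Phi(y,s)\,dy .
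$$

All three matrices are bounded in operator norm, and $|\operatorname{tr}C|\le\sqrt{Nd}\,|C|_{HS}$ for any matrix $C$ of size $Nd$. Hence $|\mathsf T_k'-\mathsf T_k|\le c\sqrt N\|h\|$. By Lemma 5.1(3), $R_2(f)$ is Lipschitz along $\mathfrak H$ with constant $c\Delta^{1/2}N^{-1/2}$.

The second inequality in (5.4) now gives

$$
\|R_j(f)-\mathbb E_{\vartheta,x}R_j(f)\|_q\le c\Delta^rN^{-1/2},\qquad j=1,2.
$$

Finally, $N^{-1}\|\delta(u_n(f)-u(f))\|_q\le c\Delta^rN^{-1/2}$ by (5.10). Inserting these bounds into (6.1) proves the second claim. ∎

#### Proof of Proposition 3.3

The bound on $\beta$ is the first claim of Proposition 3.2.

For the derivative, construct the solutions for all parameters from the same $B$ and $x$. They are $C^1$ in $\vartheta$, and

$$
\partial_lX_t=\int_0^t(\partial_l\mathbf b_\vartheta)(X_s)\,ds+\int_0^tA_s\,\partial_lX_s\,ds .
$$

Comparing with (5.2) and (5.8), we see that $\partial_lX_t=\sigma^{-1}D_hX_t$ at $h=u(\partial_lb_\vartheta)$.

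For fixed $N$ and $n$, the statistic $G_n^\vartheta(\partial_mb_\vartheta)$ is a $C^1$ function of $\vartheta$ and of the grid values, with derivatives of polynomial growth. We may therefore differentiate under the expectation, and the result is continuous in $\vartheta$. Using the duality in (5.3) for the term that comes from $\partial_lX$, we find

$$
\partial_l\beta_m=\mathbb E_{\vartheta,x}\big[G_n^\vartheta(\partial_l\partial_mb_\vartheta)\big]-\mathbb E_{\vartheta,x}\big[Q_n(\partial_lb_\vartheta,\partial_mb_\vartheta)\big]+\frac1\sigma\mathbb E_{\vartheta,x}\big[G_n^\vartheta(\partial_mb_\vartheta)\,\delta(u(\partial_lb_\vartheta))\big].
$$

The first term is $O(\Delta^r)$ by Proposition 3.2.

In the last term, the divergence is centered and has $L^2$ norm at most $c\sqrt N$. By Proposition 3.2, we may thus replace $G_n^\vartheta(\partial_mb_\vartheta)$ with $\sigma N^{-1}\delta(u(\partial_mb_\vartheta))$ at a cost $O(\Delta^r)$. By (5.5), the last term then equals $\mathbb E_{\vartheta,x}Q(\partial_lb_\vartheta,\partial_mb_\vartheta)+O(\Delta^r)$. By (5.10), it cancels the second term up to $O(\Delta^r)$. ∎

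### 6.3 About the estimators

#### Proof of Theorem 3.4

Write $\varepsilon=\rho_N+\Delta^r$, $\tilde\theta=\tilde\theta_{N,n}$ and $\zeta_k=\beta_k-\beta(\vartheta_k,X_0)$.

*Step 1: the simulation error.* We claim that

$$
\big\|\zeta_k1_{\{X_0\in\mathcal X_N\}}\big\|_4\le c\,\varepsilon N^{-1/2}.\tag{6.3}
$$

In the exact version $\zeta_k=0$. In the simulated version, condition on the data and on the earlier simulations, so that $\vartheta_k$ and $X_0\in\mathcal X_N$ are fixed.

Suppose first that the copies are exact solutions. By Proposition 3.2 and (5.10), each centered score has $L^4$ norm at most $cN^{-1/2}$. The average of $N\wedge n$ independent copies therefore has $L^4$ error at most $cN^{-1/2}(N\wedge n)^{-1/2}\le c\varepsilon N^{-1/2}$.

Now replace each exact solution by the Euler scheme driven by the same noise. By Lemma 5.2 and Grönwall's lemma, the two paths differ by at most $c\sqrt N\,\Xi M^{-\gamma}$, and both are bounded by $c\sqrt N\,\Xi$. Here $\Xi$ refers to the simulated noise. We have

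$$
\partial_l\ell_n(\vartheta)=\frac\Delta N\sum_{k,j}(\Gamma^{-1})_{kj}\,\partial_l\mathbf b_\vartheta(X_{t_k})\cdot\big(X_{t_{j+1}}-X_{t_j}-\Delta\mathbf b_\vartheta(X_{t_j})\big),
$$

and $|(\Gamma^{-1})_{kj}|\le c\Delta^{-2H}$ by Lemma 5.1(3). So the score changes by at most $cn^3\Xi^2M^{-\gamma}\le c\,\Xi^2/N$. This proves (6.3).

*Step 2: the contrast.* Put $g_\vartheta=b_\vartheta-b_{\theta^0}$ and $\ell(\vartheta)=-\frac12\bar Q(g_\vartheta,g_\vartheta)$. This function is $C^3$, with $\nabla\ell(\theta^0)=0$ and $\nabla^2\ell(\theta^0)=-\mathcal I$. By Assumption 3 it is negative away from $\theta^0$. By compactness, there is $c_0>0$ such that

$$
\ell(\vartheta)\le-c_0|\vartheta-\theta^0|^2,\qquad\vartheta\in\Theta.\tag{6.4}
$$

We have $\ell_n(\vartheta)-\ell_n(\theta^0)=G_n^{\theta^0}(g_\vartheta)-\frac12Q_n(g_\vartheta,g_\vartheta)$. By (6.1), this equals $\ell+\mathcal E_1+\mathcal E_2$, where

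$$
\mathcal E_1(\vartheta)=\frac\sigma N\delta(u_n(g_\vartheta))-\tfrac12(Q-\bar Q)(g_\vartheta,g_\vartheta),
$$

$$
\mathcal E_2(\vartheta)=(R_1+R_2)(g_\vartheta)-\tfrac12(Q_n-Q)(g_\vartheta,g_\vartheta).
$$

Almost surely, all the terms are bounded linear or bilinear forms on $\mathcal C$; for the divergence we use the version given by (6.1). Hence $\mathcal E_1$ and $\mathcal E_2$ are $C^3$, and their derivatives are obtained by differentiating $g_\vartheta$.

By (5.10) and (6.2), $\|\mathcal E_2\|_{C^2(\Theta)}\le c\Delta^r\Xi^2$. By (5.10) and Proposition 2.1, the derivatives of $\mathcal E_1$ of order at most three have $L^q$ norm at most $c\rho_N$, uniformly in $\vartheta$. The Sobolev embedding $W^{3,q}\subset C^2$ on $\Theta$, valid for $q>p$, then gives

$$
\mathbb E\|\mathcal E_1\|_{C^2(\Theta)}^q\le c\rho_N^q .
$$

Set $\Lambda=\|\mathcal E_1\|_{C^2(\Theta)}+\|\mathcal E_2\|_{C^2(\Theta)}+\Delta^r$, so that $\|\Lambda\|_2\le c\varepsilon$. For fixed $\eta>0$, define

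$$
\Omega_N=\Big\{X_0\in\mathcal X_N,\ \ \Lambda\le\eta,\ \ \max_{k<K}|\zeta_k|\le\eta\Big\}.
$$

There is $n_0$, depending on $\eta$ but not on $N$, such that

$$
\mathbb P(\Omega_N^c)\le c/N\qquad\text{for }n\ge n_0.\tag{6.5}
$$

Indeed, Chebyshev's inequality shows that $X_0\in\mathcal X_N$ and $\Xi^4\le1+\mathbb E\chi_1^4$ outside an event of probability $c/N$. In that case the last two terms of $\Lambda$ sum to at most $\eta/2$ once $n\ge n_0$. Next, Markov's inequality with $q$ large gives $\mathbb P(\|\mathcal E_1\|_{C^2(\Theta)}>\eta/2)\le c/N$. Finally, by (6.3), the condition on the $\zeta_k$ fails on $\{X_0\in\mathcal X_N\}$ with probability at most $cK/N^2$.

*Step 3: the contraction.* Since $\mathcal E_1+\mathcal E_2$ vanishes at $\theta^0$, (6.4) gives

$$
0\le\ell_n(\tilde\theta)-\ell_n(\theta^0)\le-c_0|\tilde\theta-\theta^0|^2+c\Lambda|\tilde\theta-\theta^0| .
$$

Hence $|\tilde\theta-\theta^0|\le c\Lambda$, and therefore $|\hat{\mathcal I}-\mathcal I|\le c\Lambda$.

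Let $U(\vartheta)=\nabla\ell_n(\vartheta)-\beta(\vartheta,X_0)$. On $\Omega_N$, Proposition 3.3 gives

$$
|U(\theta^0)|\le c\Lambda,\qquad|\nabla U(\vartheta)+\mathcal I|\le c\big(\Lambda+|\vartheta-\theta^0|\big).\tag{6.6}
$$

The constants in these bounds do not depend on $\eta$.

Put $\mathcal F(\vartheta)=\vartheta+\hat{\mathcal I}^{-1}U(\vartheta)$, and let $\mathcal B$ be the closed ball of radius $\varrho$ around $\theta^0$. Choose $\varrho$, and then $\eta$, so small that $\mathcal B$ lies in the interior of $\Theta$ and the following hold on $\Omega_N$:

* $\tilde\theta\in\mathcal B$, and $\hat{\mathcal I}$ is invertible with $|\hat{\mathcal I}^{-1}|\le2|\mathcal I^{-1}|$;
* $|\nabla\mathcal F|\le1/2$ on $\mathcal B$;
* $|\mathcal F(\theta^0)-\theta^0|+|\hat{\mathcal I}^{-1}\zeta_k|\le\varrho/2$ for all $k<K$.

On $\Omega_N$, the map $\mathcal F$ is then a contraction of $\mathcal B$. Its fixed point $\theta^*$ satisfies $U(\theta^*)=0$ and $|\theta^*-\theta^0|\le c|U(\theta^0)|$. By (6.6),

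$$
|\mathcal I(\theta^*-\theta^0)-U(\theta^0)|\le c\Lambda\,|U(\theta^0)|.\tag{6.7}
$$

By induction, the iterates stay in $\mathcal B$ and satisfy $\vartheta_{k+1}=\mathcal F(\vartheta_k)-\hat{\mathcal I}^{-1}\zeta_k$. Consequently,

$$
|\hat\theta_{N,n}-\theta^*|\le\frac cN+c\sum_{k<K}2^{k-K}|\zeta_k|.\tag{6.8}
$$

*Step 4: conclusion.* Proposition 3.2 and (5.10) give

$$
\big\|\big(\sqrt NU(\theta^0)-\sigma Z_N\big)1_{\{X_0\in\mathcal X_N\}}\big\|_2\le c\Delta^r,\qquad\|Z_N\|_2\le c.\tag{6.9}
$$

Combine (6.3) and (6.7)–(6.9) with the Cauchy–Schwarz inequality. The event $\Omega_N$ then contributes at most $c\varepsilon$ to the expectation in (3.1).

Since $\Theta$ is bounded, (6.5) shows that the complement contributes at most

$$
c\sqrt N\,\mathbb P(\Omega_N^c)+c\|Z_N\|_2\,\mathbb P(\Omega_N^c)^{1/2}\le cN^{-1/2}.
$$

This proves (3.1). The bound (3.2) follows from Theorem 3.1. ∎

#### Proof of Corollary 3.5

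On $\Omega_N$, the maximizer $\tilde\theta$ is an interior point of $\Theta$. So $\nabla\ell_n(\tilde\theta)=0$ and $U(\tilde\theta)=-\beta(\tilde\theta,X_0)$. The contraction property and Proposition 3.3 give

$$
|\tilde\theta-\theta^*|\le2|\mathcal F(\tilde\theta)-\tilde\theta|\le c\Delta^r .
$$

Use this in place of (6.8) in Step 4. ∎

### 6.4 About efficiency

#### Proof of Theorem 3.6

By (6.9), $S_N=\sigma^{-1}Z_N+o_{\mathbb P}(1)$. Theorem 3.1 then gives the limit law of $S_N$.

Let $g=b_{\theta^0+z/\sqrt N}-b_{\theta^0}$, so that $g=N^{-1/2}\sum_lz_l\partial_lb_{\theta^0}+O(1/N)$ in $\mathcal C$. Define

$$
L_N=\exp\Big(\frac1\sigma\delta(u(g))-\frac1{2\sigma^2}\|u(g)\|^2\Big).
$$

Lemma 5.2 gives $\|u(g)\|^2\le c|z|^2N^{-1}\sum_i\chi_i^2$. By independence and Fernique's theorem, Novikov's condition holds conditionally on $X_0$ for all large $N$.

By (5.2), (5.5) and Girsanov's theorem, $B-\sigma^{-1}\int_0^\cdot\mathbf g(X_s)ds$ is an fBm independent of $X_0$ under $L_N\,d\mathbb P$, and the law of $X_0$ is unchanged. Under this measure $X$ solves (1.1) with parameter $\theta^0+z/\sqrt N$. By uniqueness, the likelihood ratio in the theorem is $\mathbb E[L_N\mid\mathcal G_N]$, where $\mathcal G_N$ is the $\sigma$-field generated by the observations.

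Let $\tilde L_N=\exp\big(z\cdot S_N-z^\top\mathcal Iz/(2\sigma^2)\big)$, which is $\mathcal G_N$-measurable in both experiments. By (5.10) and Proposition 2.1,

$$
\log L_N=\log\tilde L_N+o_{\mathbb P}(1).
$$

The variables $L_N$ are nonnegative, have mean one, and converge in law to a variable of mean one. They are therefore uniformly integrable. For every $R>0$,

$$
\mathbb E\big|L_N-\mathbb E[L_N\mid\mathcal G_N]\big|\le2\,\mathbb E|L_N-\tilde L_N\wedge R|\le2\,\mathbb E(L_N-R)_++o(1).
$$

Letting $N\to\infty$ and then $R\to\infty$ shows that the left side tends to zero. Since $\log L_N$ is tight, we conclude that $\log\mathbb E[L_N\mid\mathcal G_N]=\log\tilde L_N+o_{\mathbb P}(1)$. This is the LAN expansion.

Finally, (3.1) gives $\sqrt N(\hat\theta_{N,n}-\theta^0)=\sigma^2\mathcal I^{-1}S_N+o_{\mathbb P}(1)$. Regularity follows from Le Cam's third lemma; the simulation noise has a law free of the parameter and does not change the likelihood ratio. The last assertion is Hájek's convolution theorem. See [28, Chapters 6–9] for both results. ∎

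## 7. Proofs of the auxiliary results

### 7.1 Proof of Lemma 5.1

The proof uses only Plancherel's identity and Hilbert space inequalities. It therefore applies unchanged to Hilbert-valued functions, and we write it in scalar notation. We assume $\|w\|_{C^\gamma}\le1$.

*Step 1: two elementary bounds.* Let $m_y(s)=\|y(\cdot+s)-y\|_{L^2(\mathbb R)}$. For $0<\alpha<1$, Plancherel's identity gives

$$
[y]_\alpha^2=c_\alpha\int_0^\infty m_y(s)^2s^{-1-2\alpha}ds .
$$

Suppose that $0<\alpha<\nu\wedge\frac12$ and that

$$
\|y\|_{L^2}\le c\epsilon^\nu,\qquad m_y(s)^2\le c\big(s^{2\nu}+s\epsilon^{2\nu-1}\big)\quad\text{for }s\le\epsilon.\tag{7.1}
$$

Splitting the integral at $\epsilon$ gives $[y]_\alpha\le c\epsilon^{\nu-\alpha}$. We draw two consequences.

**(A)** *Let $\epsilon\le T$ and $|y|\le c\epsilon^\gamma$ on $[0,T]$. Suppose that $[0,T]$ splits into at most $T/\epsilon$ intervals, on each of which $y$ has $\gamma$-Hölder constant at most $c$. Then $\|y\|_*\le c\epsilon^r$.*

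For $H\le1/2$ we have $\|\varphi\|_{L^2}\le c\|\varphi\|_{\mathcal H}$ for step functions. Indeed, $|\hat\varphi|^2\le T\|\varphi\|^2_{L^2}$, so the frequencies $|\xi|\le1/T$ carry at most a fraction $1/\pi$ of the squared $L^2$ norm, and (5.1) controls the others. Thus $\|y\|_*\le c\|y\|_{L^2}$, which proves (A) because $\gamma=r$.

For any $H$, (5.1) and the Cauchy–Schwarz inequality give

$$
\|y\|_*\le c\,[y]_{-a}.\tag{7.2}
$$

The set of $t$ such that an endpoint of one of the intervals lies between $t$ and $t+s$ has measure at most $cs/\epsilon$. So (7.1) holds with $\nu=\gamma$. For $H>1/2$, taking $\alpha=-a$ proves (A).

**(B)** *Let $a_+<\nu\le1$. Let $v$ be locally square integrable on $\mathbb R$ and constant on each half-line outside $[0,T]$, with $m_v(s)\le cs^\nu$ for $s\le T$. Let $v_n$ be obtained by averaging $v$ over the cells of the grid $\Delta\mathbb Z$. Then $[v-v_n]_a\le c\Delta^{\nu-a}$.*

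The function $y=v-v_n$ vanishes outside $[0,T]$, and

$$
\|y\|_{L^2}^2\le\frac1\Delta\int_0^\Delta m_v(s)^2ds\le c\Delta^{2\nu}.
$$

This settles the case $a=0$.

If $a<0$, note that the primitive of $y$ vanishes on the grid, so its $L^2$ norm is at most $\Delta\|y\|_{L^2}$. The inequality $|\xi|^{2a}\le\Delta^{-2a}(1+|\Delta\xi|^{-2})$ then gives (B).

If $a>0$, then for $s\le\Delta$,

$$
m_{v_n}(s)^2=\frac s\Delta\,m_{v_n}(\Delta)^2\le\frac s\Delta\,m_v(\Delta)^2\le cs\Delta^{2\nu-1}.
$$

So (7.1) holds with $\epsilon=\Delta$, and we take $\alpha=a$.

Applying (A) with $\epsilon=T$ and with $\epsilon=\Delta$, we obtain

$$
\|w\|_*\le c,\qquad\|w-\pi_nw\|_*\le c\Delta^r.\tag{7.3}
$$

*Step 2: regularity of $v=w^\sharp$.* This is a regularity statement for a fractional Dirichlet problem. We give a direct proof with dilations, in the spirit of the difference quotient methods of Savaré [25] and of Borthagaray and Nochetto [6].

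For $z\in\{0,T\}$ and $\epsilon\ge0$, let $\phi_\epsilon(t)=z+e^{-\epsilon}(t-z)$, which maps $[0,T]$ into itself. Define

$$
V_\epsilon\varphi=e^{H\epsilon}\,\varphi\circ\phi_\epsilon^{-1}.
$$

By (5.1), these operators form a semigroup of isometries of $\mathcal H$. A change of variables gives $V_\epsilon^*v=e^{(H-1)\epsilon}(w\circ\phi_\epsilon)^\sharp$. Applying (A) to $w-w\circ\phi_\epsilon$ at scale $T\epsilon$, we find

$$
\|v-V_\epsilon^*v\|\le c\epsilon^r,\qquad\epsilon\le1.
$$

Let $\omega(\epsilon)=\|v-V_\epsilon v\|$. Since $V_\epsilon$ is an isometry, $\omega(\epsilon)^2=2\langle v-V_\epsilon v,v\rangle$. Therefore

$$
\omega(\epsilon)^2-\tfrac12\omega(2\epsilon)^2=\langle(\mathrm{Id}-V_\epsilon)^2v,v\rangle=\langle v-V_\epsilon v,\,v-V_\epsilon^*v\rangle\le c\epsilon^r\omega(\epsilon).
$$

It follows that $\omega(\epsilon)\le2^{-1/2}\omega(2\epsilon)+c\epsilon^r$. Iterate until the argument exceeds one. Since $\omega\le2\|v\|$ and $r<1/2$, we get $\omega(\epsilon)\le c\epsilon^r$.

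The operator $V_\epsilon$ for $z=T$ is the operator for $z=0$ followed by translation by $s=T(1-e^{-\epsilon})$. Translations preserve $[\cdot]_a$, so the two bounds on $\omega$ yield

$$
\int|e^{is\xi}-1|^2|\hat v(\xi)|^2|\xi|^{2a}d\xi\le cs^{2r}
$$

for small $s$. For the remaining $s>0$ this follows from $\|v\|\le c$. Averaging over $s\in(0,2/R)$ gives

$$
\int_{|\xi|\ge R}|\hat v(\xi)|^2|\xi|^{2a}d\xi\le cR^{-2r},\qquad R>0 .
$$

Put $\nu=a+r$, which lies in $(a_+,1)$ by our choice of $r$. Summing over dyadic shells gives $\int_{|\xi|\ge R}|\hat v|^2\le cR^{-2\nu}$.

The integral of $|\hat v|^2$ over $|\xi|\le1$ is at most $c\|v\|^2$. This follows from (5.1) if $a<0$, and from the embedding $\mathcal H\subset L^2$ of Step 1 if $a\ge0$. Thus $v$ is an $L^2$ function supported in $[0,T]$. A second dyadic summation, using $|e^{is\xi}-1|\le2\wedge|s\xi|$, gives

$$
\|v\|_{L^2}\le c,\qquad m_v(s)\le cs^\nu .
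$$

*Step 3: Points 1 and 2.* By (B), $\|v-P_nv\|\le\|v-v_n\|\le c\Delta^r$. Together with (7.3), this proves Point 1.

It also shows that $v_n\to v$ in $\mathcal H$. Hence

$$
|\langle w,w'\rangle_*|=\lim_n\Big|\int v_nw'\Big|\le\|v\|_{L^2}\|w'\|_{L^2},
$$

which proves Point 2.

*Step 4: Point 3.* We have $\Delta e_k^*=P_ne_k^\sharp$. By (7.2) and scaling, $\|e_k\|_*\le c[e_k]_{-a}\le c\Delta^{1-H}$. So $\|e_k^*\|\le c\Delta^{-H}$. Also,

$$
\lambda_k(t_k)=\sum_{j<k}\langle e_k^*,e_j\rangle=0 .
$$

For the last bound, define on $\mathbb R$ the function

$$
y(t)=\int_0^{t_k}\operatorname{sign}(\lambda_k(s))\,1_{\{t\le s\}}\,ds .
$$

It is $1$-Lipschitz, constant for $t\le0$ and zero for $t\ge t_k$. Its restriction to $[0,T]$ is the $\mathcal H$-valued integral $\int_0^{t_k}\operatorname{sign}(\lambda_k(s))1_{[0,s]}\,ds$.

On $[0,T]$, its cell average $y_n$ is a combination of $e_0,\dots,e_{k-1}$, and is therefore orthogonal to $e_k^*$. By (B) with $\nu=1$,

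$$
\int_0^{t_k}|\lambda_k(s)|\,ds=\langle y-y_n,e_k^*\rangle\le c\Delta^{1-a}\Delta^{-H}=c\Delta^{1/2}.\qquad∎
$$

### 7.2 Proof of Lemma 5.2

*The paths.* We have $|\mathbf f^i(y)|\le c(1+|y^i|+N^{-1/2}|y|)$, and likewise for $\mathbf b_\vartheta$. Grönwall's lemma for the whole vector gives $\sup_t|X_t|\le c(\sum_j\chi_j^2)^{1/2}$. Applied next to particle $i$, it gives $\sup_t|X^i_t|\le c\,\Xi_i$.

The equation then yields $\|X^i\|_{C^\gamma}\le c\,\Xi_i$. Since $W_2(\mu^N_t,\mu^N_s)\le N^{-1/2}|X_t-X_s|$, (5.9) gives

$$
\|f^i\|_{C^\gamma}\le c\,\Xi_i.\tag{7.4}
$$

*Directional derivatives.* Apply the same two Grönwall arguments to (5.8), using (5.2) and (5.6). They give

$$
\|D_hX\|_{C^\gamma}\le c\|h\|,\qquad\|D_hX^i\|_{C^\gamma}\le c|h|_i.\tag{7.5}
$$

By (5.6), $\|\nabla_j\mathbf f^i(X)\|_{C^\gamma}\le c\kappa_{ij}(\Xi_i+\Xi_j)$. The chain rule, the Cauchy–Schwarz inequality and (5.9) then give

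$$
\|D_hf^i\|_{C^\gamma}\le c\sum_j\kappa_{ij}(\Xi_i+\Xi_j)|h|_j\le c\,\Xi_i|h|_i.\tag{7.6}
$$

*The Hilbert–Schmidt norm.* View $DX_t$ as an operator from $\mathfrak H$ to $\mathbb R^{Nd}$. By (7.5), it is bounded and $\gamma$-Hölder in operator norm, with constant $c$.

By (5.7), $\nabla\mathbf f(X_t)$ is bounded and $\gamma$-Hölder in Hilbert–Schmidt norm, with constant $c\sqrt N\,\Xi$. Their product $D[\mathbf f(X_t)]$ therefore satisfies

$$
\|D[\mathbf f(X)]\|_{C^\gamma([0,T];\,\mathbb R^{Nd}\otimes\mathfrak H)}\le c\sqrt N\,\Xi.\tag{7.7}
$$

*Conclusion.* The element $u_n(f)$ is a finite sum and belongs to $\mathbb D^{1,q}(\mathfrak H)$, with $Du_n(f)=P_n(\pi_nD[\mathbf f(X)])^\sharp$. By Lemma 5.1(1), (7.4) and (7.7), the pair $(u_n(f),Du_n(f))$ converges in $L^q$ to $(u(f),(D[\mathbf f(X)])^\sharp)$ as $n\to\infty$.

Since $D$ is closed, $u(f)\in\mathbb D^{1,q}(\mathfrak H)$ and $Du(f)=(D[\mathbf f(X)])^\sharp$. The three stated bounds follow by applying Lemma 5.1(1) to the functions in (7.4), (7.6) and (7.7). ∎
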